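\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{{\mathbb R}}
\newcommand\F{{\mathbb F}}
\newcommand\Y{{\mathcal Y}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\supp{\mathrm{supp}}

\title[Diameters of Permutation Polytopes]{Common Neighbors and
Logarithmic Diameter Bounds for Permutation Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P(G)$ be the convex hull of a group $G$ of permutation matrices
with $t$ nontrivial orbits. Guralnick and Perkinson proved that the
graph of $P(G)$ has diameter at most $2t$. We show that any three
vertices lie within distance $t$ of a common vertex, and that this can
fail for four vertices. We then show that the diameter is at most
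$s(3+\log_3(1+t/s))$ if no quotient of $G$ is a direct product of more
than $s$ simple groups. This is less than $2t$ when $t>2s$, and it is
attained whenever $1+t/s$ is an odd power of $3$. For $t\le 2s$ the
bound $2t$ is attained.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{permutation polytope} $P(G)\subset\R^{n\times n}$ of a
subgroup $G\le S_n$ is the convex hull of the permutation matrices of
its elements. Distances between its vertices are measured in the edge
graph. The Birkhoff polytope $P(S_n)$ has diameter at most $2$
\cite{BR}, \cite{Yo}, and so does $P(A_n)$ \cite{BL}. Guralnick and
Perkinson \cite{GP} extended this to all transitive groups, and gave
the bound $\min\{2t,\lfloor n/2\rfloor\}$ for a group with $t$
nontrivial orbits. Later work has dealt with faces and products of
permutation polytopes \cite{BHNP}, with cyclic groups \cite{BHNP2}, and
with cliques in the graph of the Birkhoff polytope \cite{HLSS}. To our
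knowledge the general diameter bound has not been improved.

We strengthen the bound $2t$ in two ways. The first needs no new
hypothesis. By Corollary~\ref{cor:ball}, any \emph{three} vertices of
$P(G)$ lie within distance $t$ of one vertex. For transitive $G$, then,
any three vertices are equal or adjacent to a common vertex. We have
not found this in the literature even for the Birkhoff polytope. The
number three is best possible.

The second concerns the growth of the diameter with $t$. The examples
of diameter $2t$ in \cite{GP} are direct products of $t$ groups, and we
show that a large direct product is unavoidable. Let $s(G)$ be the
largest number of factors in a quotient of $G$ that is a direct product
of simple groups, abelian or not. Theorem~\ref{thm:diameter} says that
if $s(G)\le s$, then
\[
\operatorname{diam}P(G)\le s\bigl(3+\log_3(1+t/s)\bigr).
\]
So for fixed $s$ the diameter grows only logarithmically in $t$. For
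every $s$, equality occurs whenever $1+t/s$ is an odd power of $3$, and
diameter $2t$ is possible exactly when $t\le 2s$. For the remaining
pairs $(s,t)$ we determine the largest diameter only up to an additive
error of less than $0.52s+2$.

Both results are proved as statements about products of indecomposable
permutations, in \S\ref{sec:transitive} and \S\ref{sec:intransitive}.
The geometric consequences and the examples are in
\S\ref{sec:polytopes}. From \cite{GP} we take the description of the
edges of $P(G)$, the idea of passing to a system of blocks, and the
list of primitive groups containing a decomposable element. That list
rests on \cite{GM}, and hence on the classification of finite simple
groups. So does the fact, used once below, that every finite simple
group is generated by two elements \cite{AG}. Our averaging arguments
are variants of the usual proof of Jordan's theorem that a nontrivial
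transitive group contains a derangement.

\section{Transitive Groups}\label{sec:transitive}
All groups and sets are finite, and permutations act on the left. Let
$G$ be a group of permutations of $X$. A \emph{decomposition} of
$g\in G$ is a factorization $g=xy$ in which $x,y\in G$ are nontrivial
and have disjoint supports. Note that $x$ and $y$ then commute. An
element with no decomposition, such as the identity, is
\emph{indecomposable}. For a $G$-set $Y$ we write $g|_Y$ and $G|_Y$ for
the induced permutation and group, and we call $g$ \emph{indecomposable
on $Y$} if $g|_Y$ is indecomposable in $G|_Y$.

The result of this section is the following.

\begin{theorem}\label{thm:three}
Let $G$ be transitive on $X$, where $n=|X|>1$, and let
$g_1,g_2,g_3\in G$. There is an $h\in G$ such that
\begin{enumerate}
\item $h^{-1}g_1$, $h^{-1}g_2$ and $h^{-1}g_3$ are indecomposable; and
\item $h^{-1}g_i$ and $h^{-1}g_j$ have no common fixed point for
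$i\ne j$.
\end{enumerate}
\end{theorem}

We call such an $h$ a \emph{center} of the triple. The case $g_1=g_2=1$
is \cite[Theorem 2.2]{GP}. Condition (2) is what allows a reduction to
primitive groups. After that reduction, product actions and affine
groups are handled by counting, and $S_n$ and $A_n$ by an induction on
perfect matchings. First we record a consequence.

\begin{corollary}\label{cor:three}
Let $G$ have $t$ nontrivial orbits and let $g_1,g_2,g_3\in G$. There is
an $h\in G$ such that each $h^{-1}g_i$ is a product of $t$
indecomposable elements.
\end{corollary}

\begin{proof}
Suppose that the $g_i$ agree on a union $W$ of orbits, and let $Y$ be a
nontrivial orbit outside $W$. It is enough to find indecomposable $u_i$
such that the $g_iu_i^{-1}$ agree on $W\cup Y$. By the theorem there is
an $h$ with each $h^{-1}g_i$ indecomposable on $Y$. Choose it so that
the common restriction of these elements to $W$ has the smallest
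possible support. A decomposition of $h^{-1}g_i$ on $W\cup Y$ would
have a factor $y$ trivial on $Y$, and $hy$ would be a better choice. So
there is none. Let $u_i$ be an element of smallest support agreeing
with $h^{-1}g_i$ on $W\cup Y$. It is indecomposable for the same
reason, and $g_iu_i^{-1}$ agrees with $h$ on $W\cup Y$.
\end{proof}

\subsection{Reduction to Primitive Groups}

\begin{lemma}\label{lem:blocks}
Let $Y$ be a $G$-invariant partition of $X$ with $|Y|>1$. If the images
of $g_1,g_2,g_3$ have a center in $G|_Y$, then $g_1,g_2,g_3$ have a
center in $G$.
\end{lemma}

\begin{proof}
Among the $h\in G$ inducing a center on $Y$, choose one minimizing
$\sum_i|\supp(h^{-1}g_i)|$. Condition (2) holds on $X$ because it holds
on $Y$. Suppose, say, that $h^{-1}g_1=xy$ is a decomposition. An
element that moves a block moves all of its points, so $x$ and $y$ have
disjoint supports on $Y$, and we may assume $y|_Y=1$. A block meeting
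$\supp(y)$ is fixed by $x$, hence by $h^{-1}g_1$, and so is moved by
$h^{-1}g_2$ and $h^{-1}g_3$. Thus $\supp(y)\subseteq\supp(h^{-1}g_i)$
for all $i$. Replacing $h$ by $hy$ shrinks the first support and does
not enlarge the other two, a contradiction.
\end{proof}

It is useful to restate condition (2). Let $D$ be the set of points at
which at least two of the $g_i$ agree, and let $\phi\colon D\to X$ give
the common value. On any two points of $D$ the map $\phi$ agrees with a
single $g_i$, so it is injective. Put
\[
a(h)=|\{\alpha\in D: h\alpha=\phi\alpha\}|.
\]
Then (2) says that $a(h)=0$. The mean of $a$ over any coset of a
transitive subgroup is $|D|/n\le1$.

\begin{lemma}\label{lem:avoid}
At least $|G|/(2n)$ elements $h\in G$ have $a(h)=0$.
\end{lemma}

\begin{proof}
Write $\mathbb E$ for the mean over $G$ and $x_+$ for $\max\{x,0\}$.
The proportion in question is $1-\mathbb Ea+\mathbb E(a-1)_+$, which is
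at least $1/n$ if $D\ne X$. If $D=X$, some $g_i$ agrees with $\phi$ on
a set of $e\ge(n+1)/2$ points. Let $b(h)\le a(h)$ count the points of
this set at which $h$ agrees with $g_i$. The stabilizer of two points
has index at most $n(n-1)$, so
\[
e\,\mathbb E(b-1)_+\ge\mathbb E\,b(b-1)\ge\frac{e(e-1)}{n(n-1)}.
\]
Hence $\mathbb E(a-1)_+\ge1/(2n)$.
\end{proof}

By these two lemmas, Theorem~\ref{thm:three} needs to be proved only
for primitive groups that contain a decomposable element.

\subsection{Primitive Groups}

\begin{theorem}[{\cite[Theorem 2.17]{GP}}]\label{thm:list}
A primitive group $G$ of degree $n$ with a decomposable element is one
of the following:
\begin{enumerate}
\item $S_n$ with $n\ge4$, or $A_n$ with $n\ge6$;
\item a group $A_d^k\le G\le S_d\wr S_k$ in product action, with
$d\ge5$ and $k\ge2$;
\item an affine group $V\rtimes H$, where $V$ is an $\F_2$-space of
dimension at least $3$ and $H\le\GL(V)$ is irreducible and contains
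transvections.
\end{enumerate}
\end{theorem}

We need to know the decompositions themselves. The first observations
in the next proof are already in \cite{GP}. We regard $S_4$ as an
affine group here.

\begin{lemma}\label{lem:decomp}
Let $g=xy$ be a decomposition in a primitive group $G$, and let $L$ be
the normal closure of $g$. Then one of the following holds.
\begin{enumerate}
\item $G=V\rtimes H$ is affine over $\F_2$, $\dim V\ge2$, and $L=V$.
\item $G=V\rtimes H$ is affine over $\F_2$, $g^2=1$, and $g,x,y$ have
transvections as linear parts. Moreover $V=V_1\oplus\dots\oplus V_k$
with $\dim V_j\ge3$, the group $R=\prod_j\SL(V_j)$ is minimal normal in
$H$, and $x,y\in L=V\rtimes R$.
\item $A_d^k\le G\le S_d\wr S_k$ in product action, with $d\ge5$ and
$k\ge1$. The elements $x,y$ lie in one and the same factor $S_d$ of the
base group, and $L$ is $A_d^k$ or $S_d^k$.
\end{enumerate}
\end{lemma}

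\begin{proof}
In $S_d\wr S_k$ a nontrivial element moves at least $2n/d$ points, and
an element outside the base group fixes at most $n/d$. So $x$ and $y$
lie in the base group. If they were nontrivial in two different
coordinates, they would move a common point. Since $G$ permutes the
coordinates transitively, (3) follows.

In the affine case the fixed sets of $x$ and $y$ are proper affine
subspaces covering $V$, hence parallel hyperplanes. So $x$ and $y$ are
commuting involutions whose linear parts are transvections with the
same axis. If the linear parts are equal, we have (1). Otherwise their
product is a transvection. Let $R$ be the normal subgroup of $H$
generated by its transvections, and use Clifford's theorem to write $V$
as a direct sum of irreducible $R$-modules $V_j$. A transvection is
nontrivial on just one summand. Hence $R=\prod_jR|_{V_j}$, each factor
is generated by transvections, and $H$ permutes the $V_j$ transitively.
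By McLaughlin \cite{Mc}, an irreducible linear group over $\F_2$
generated by transvections is the full special linear group or
preserves a nondegenerate alternating form. In the latter case, which
includes dimension $2$, a transvection in the group is determined by
its axis. The linear parts of $x$ and $y$ act on the same summand and
violate this, so (2) holds.
\end{proof}

\begin{lemma}
Theorem~\ref{thm:three} holds in case {\rm(2)} of
Theorem~\ref{thm:list}.
\end{lemma}

\begin{proof}
Suppose that $G$ meets each factor $S_d$ in $w$ elements, of which
$\delta$ are decomposable. Then $|G|\ge kw^k$, and $G$ has $k\delta$
decomposable elements. So at most $3k\delta$ elements $h$ violate
condition (1). By Lemma~\ref{lem:avoid} it suffices to have
$(w/d)^2>6\delta$. For $d\ge6$ this follows from $\delta\le w$ and
$w\ge d!/2>6d^2$. For $d=5$ the pair $(w,\delta)$ is $(60,0)$ or
$(120,35)$.
\end{proof}

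\begin{lemma}
Theorem~\ref{thm:three} holds in case {\rm(3)} of
Theorem~\ref{thm:list}.
\end{lemma}

\begin{proof}
If $D=X$, then $X$ is covered by the three affine subspaces (possibly
empty) on which two of the $g_i$ agree. In that case we renumber so
that $g_1$ and $g_2$ agree on an affine hyperplane $E$, with direction
$E_0$.

Let $\beta_i$ be the linear part of $g_1^{-1}g_i$. For $\lambda\in H$,
the elements $h$ such that $h^{-1}g_1$ has linear part $\lambda$ form a
coset of $V$, and for them $h^{-1}g_i$ has linear part
$\lambda\beta_i$. Call $\lambda$ \emph{good} if $a$ vanishes somewhere
on this coset. If $D\ne X$, every $\lambda$ is good. If $D=X$, every
$\lambda$ fixing a nonzero $v\in E_0$ is good. Indeed, we can choose
$h$ in the coset so that $h^{-1}g_1$ fixes a point $\alpha\in E$. It
then fixes $\alpha+v$ too, so $a(h)\ge2$, while the mean of $a$ is $1$.

Suppose that all decomposable elements are translations. Then any good
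$\lambda$ other than the three $\beta_i^{-1}$ gives a center. The
identity and all transvections are good, and by irreducibility $H$ has
at least $\dim V\ge3$ transvections.

Otherwise, by Lemma~\ref{lem:decomp}, $V=U\oplus U'$ with $\dim U=3$
and $\GL(U)\times1\le H$. It suffices to find a good
$\lambda\in\GL(U)$ such that each $\lambda-\beta_i^{-1}$ has rank at
least $2$. Let $\gamma_i\colon U\to U$ be $\beta_i^{-1}$ followed by
the projection onto $U$. Let $\mathcal B_i$ be the set of
$\lambda\in\GL(U)$ with $\operatorname{rank}(\lambda-\gamma_i)\le1$ on
$U$. Then $|\mathcal B_i|$ is $22$, $16$ or $0$, according as
$\gamma_i$ has rank $3$, $2$ or less, and we need a good $\lambda$
outside $\bigcup\mathcal B_i$. If $D\ne X$, all $168$ elements of
$\GL(U)$ are good. If $D=X$, take a plane $Q\le U\cap E_0$. The
$3\cdot24-2\cdot4=64$ elements fixing a nonzero vector of $Q$ are good.
Since $\gamma_1$ and $\gamma_2$ are the identity on $Q$, the four
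elements fixing $Q$ pointwise lie in $\mathcal B_1\cap\mathcal B_2$.
Hence $|\bigcup\mathcal B_i|\le62$.
\end{proof}

\subsection{Symmetric and Alternating Groups}
For the induction we let $g_1,g_2,g_3$ be bijections $U\to U'$ between
sets of size $n$. They have the \emph{same sign} if all $g_i^{-1}g_j$
are even. A pair $(a,b)\in U\times U'$ has \emph{color} $i$ if
$g_ia=b$. It is \emph{empty}, \emph{simple}, \emph{double} or
\emph{triple} according to its number of colors.

To \emph{contract} $(a,b)$, delete $a$ and $b$ and, for each $i$ with
$g_ia\ne b$, give color $i$ to $(g_i^{-1}b,g_ia)$. This produces
bijections $g_i'$ between sets of size $n-1$. The sign of $g_i^{-1}g_j$
changes precisely when $(a,b)$ has just one of the colors $i,j$. Extend
a bijection $h'$ of the smaller sets to $h$ by $ha=b$. If $(a,b)$ has
color $i$, then $h^{-1}g_i$ is $h'^{-1}g_i'$ with the new fixed point
$a$. Otherwise it is $h'^{-1}g_i'$ with $a$ inserted into the cycle of
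$g_i^{-1}b$.

Call the $g_i$ \emph{exceptional} if they have the same sign, there is
no double pair, and the number of triple pairs is $n-3$ or $n-4$. After
relabeling, this means that $g_3=1$ and
\begin{equation}\label{eq:exc}
(g_1,g_2)=\bigl((1\,2\,3),(1\,3\,2)\bigr)\quad\text{or}\quad
\bigl((1\,2)(3\,4),(1\,3)(2\,4)\bigr).
\end{equation}

\begin{lemma}\label{lem:ham}
If $g_1,g_2,g_3$ have the same sign and are not exceptional, there is
an $h$ such that each $h^{-1}g_i$ is an $n$-cycle.
\end{lemma}

\begin{proof}
For $n\le2$ the $g_i$ are equal. For $n=3$ two of them are equal, and
we take $h\in g_1A_3$ different from all of them. For $n\ge4$ it
suffices, by induction, to find an empty pair whose contraction is not
exceptional.

If $(u,w)$ is a triple pair, contract $(u,b)$ for any $b\ne w$. Up to
renaming $b$ as $w$, this merely deletes the triple pair. So assume
that there is no triple pair.

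Suppose that $(u,w)$ is double, say of colors $1$ and $2$. It stays
double when we contract an empty pair $(a,b)$ with
$a\notin\{u,g_3^{-1}w\}$ and $b\ne w$. If there is no such pair, then
$n=4$, and $g_1a,g_2a,g_3a$ are distinct for each
$a\notin\{u,g_3^{-1}w\}$. Then $g_3^{-1}g_1$ and $g_3^{-1}g_2$ are
distinct even derangements of four points that agree at $u$, which is
impossible.

Finally, suppose that all nonempty pairs are simple, so that $n\ge5$.
Contracting an empty pair adds one color to each of three different
pairs, so it creates no triple pair. This settles $n\ge6$. If $n=5$,
the even derangement $g_1^{-1}g_2$ is a $5$-cycle, so the pairs of
colors $1$ and $2$ form a cycle of length $10$ on $U\sqcup U'$. Fix
$a\in U$ and choose $b\ne g_3a$ at distance $3$ from $a$ on this cycle.
Contracting $(a,b)$ creates a double pair.
\end{proof}

\begin{lemma}
Theorem~\ref{thm:three} holds for $S_n$ with $n\ge4$, and for $A_n$
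with $n\ge5$ odd.
\end{lemma}

\begin{proof}
For any three bijections of the same sign, there is an $h$ such that
$h^{-1}g_1$ and $h^{-1}g_2$ are $n$-cycles and $h^{-1}g_3$ has at most
one nontrivial cycle. By Lemma~\ref{lem:ham} we need only check this
for \eqref{eq:exc}. There we take for $h^{-1}$ a cycle through all the
points except $2$ and $3$. It passes exactly once through each orbit of
$g_1$ and of $g_2$, and therefore joins these orbits into one. This $h$
is a center, and it lies in $A_n$ if $n$ is odd and $g_1\in A_n$.

It remains to treat $G=S_n$ when, say, $g_3$ differs in sign from $g_1$
and $g_2$. If some pair of color $3$ is simple, contract it and apply
the previous paragraph. Otherwise we may assume that $g_3=1$ and that
$g_1,g_2$ are odd with disjoint supports. Pick $a\in\supp(g_1)$ and
$c\in\supp(g_2)$, and contract $(a,g_1a)$ and $(c,g_2c)$. The resulting
bijections have the same sign. They still have no simple pair of color
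$3$, so they are not exceptional. Lemma~\ref{lem:ham} now yields $h$
such that $h^{-1}g_3$ is an $n$-cycle, while $h^{-1}g_1$ and
$h^{-1}g_2$ are $(n-1)$-cycles fixing $a$ and $c$ respectively.
\end{proof}

\begin{lemma}
Theorem~\ref{thm:three} holds for $A_n$ with $n\ge6$ even.
\end{lemma}

\begin{proof}
The group $A_6$ has $40$ decomposable elements, those of type $(3,3)$.
There are $130$ even and $135$ odd derangements in $S_6$. Extending
$\phi$ to a permutation, we see that at least $130>3\cdot40$ elements
of $A_6$ satisfy condition (2). So let $n\ge8$. Elements of type
$(n-1,1)$, and products of two disjoint cycles of even length, are
indecomposable in $A_n$.

In the exceptional case \eqref{eq:exc}, let $\sigma$ be a cycle through
$1$ and the common fixed points of $g_1,g_2$. Take
$h^{-1}=\sigma\cdot(1\,2)$ or $h^{-1}=\sigma\cdot(1\,4)(2\,3)$
respectively. In the first case one of the $h^{-1}g_i$ has type
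$(n-2,2)$, and the others are $(n-1)$-cycles with different fixed
points. In the second case all three have type $(n-2,2)$.

Otherwise there is an odd $h_0$ such that each $c_i=h_0^{-1}g_i$ is an
$n$-cycle. We look for an odd $\pi$ such that $h=h_0\pi^{-1}$ is a
center; note that $h^{-1}g_i=\pi c_i$. Label the points by vectors in
$\F_2^3$ so that the $i$th coordinate alternates along $c_i$. If $\pi$
preserves the $i$th coordinate, all cycles of $\pi c_i$ have even
length. So if two points have the same label, the transposition of
these points works.

We are left with $n=8$ and distinct labels. Let $\tau_1,\dots,\tau_4$
be the transpositions of points whose labels differ only in the third
coordinate. Each exchanges two points at distance $1$ or $3$ along
$c_3$. If the distance is $1$ for some $k$, take $\pi=\tau_k$. If not,
we can number the points modulo $8$ so that $c_3x=x+1$ and the $\tau_k$
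are $(0\,3)$, $(2\,5)$, $(4\,7)$, $(6\,1)$. Put
$\rho=\tau_1\tau_2\tau_3\tau_4$ and $\pi_k=\tau_k\rho$. The four
elements $\pi_kc_3$ are conjugate under powers of $c_3^2$, and
$\pi_2c_3=(0\,6\,4\,5\,1\,2)(3\,7)$.

For $i=1,2$, the element $\pi_kc_i$ has two cycles of even length
unless it has type $(2,2,2,2)$. In that event $\rho c_i=\tau_k\pi_kc_i$
has type $(4,2,2)$, and its $4$-cycle contains $\supp(\tau_k)$. If this
happened for two values of $k$, the support of the $4$-cycle would be
invariant under $\rho$, and hence under the $8$-cycle $c_i$. So each of
$i=1,2$ excludes at most one $k$, and some $\pi_k$ works.
\end{proof}

This proves Theorem~\ref{thm:three}.

\section{Intransitive Groups}\label{sec:intransitive}
For positive integers $s$ and $t$, put
\[
b(s,t)=s\bigl(3+\log_3(1+t/s)\bigr).
\]
This function is increasing in both variables.

\begin{theorem}\label{thm:log}
If $G$ has $t$ nontrivial orbits and $s(G)\le s$, then every element of
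$G$ is a product of at most $b(s,t)$ indecomposable elements.
\end{theorem}

Again we deduce this from a statement that keeps track of fixed points.

\begin{theorem}\label{thm:logprim}
Suppose that $G$ has $t$ orbits, all nontrivial and primitive, and that
$s(G)\le s$. Then every element of $G$ is a product of at most $b(s,t)$
indecomposable elements with no common fixed point.
\end{theorem}

We will write $G$ as a product of at most $s$ normal subgroups and
factor within each one. Most of the work arises when such a subgroup
has a quotient of order $2$ at its top, since the number of factors is
then subject to a parity constraint.

\subsection{Reduction to Primitive Orbits}

\begin{lemma}
Theorem~\ref{thm:logprim} implies Theorem~\ref{thm:log}.
\end{lemma}

\begin{proof}
Discard the fixed points of $G$. In each orbit choose a system of at
least two blocks on which $G$ is primitive, and let $Y$ be the set of
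all these blocks. Then $s(G|_Y)\le s$. So any $g\in G$ can be written
as $h_1\cdots h_m$ with $m\le b(s,t)$, where the $h_j$ are
indecomposable on $Y$ and fix no common block. Choose such a
factorization with $\sum_j|\supp(h_j)|$ minimal.

Suppose that $h_j=xy$ is a decomposition. As in Lemma~\ref{lem:blocks},
we may assume that $y|_Y=1$, and every block meeting $\supp(y)$ is
fixed by $h_j$. Such a block is moved by another factor, so $\supp(y)$
meets $\supp(h_k)$ for some $k\ne j$. Take $k$ as near to $j$ as
possible. Then $y$ commutes with the factors in between, so we may
replace $h_j$ by $x$, and $h_k$ by $yh_k$ or $h_ky$. This does not
change the product or the actions on $Y$, but it decreases the sum, a
contradiction.
\end{proof}

For the rest of this section, $G$ is as in Theorem~\ref{thm:logprim}.
Thus a normal subgroup is trivial or transitive on each orbit $Y$. We
write $K_Y$ for the kernel of $G$ on $Y$.

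\begin{lemma}\label{lem:cover}
Let $B\trianglelefteq G$ and $h_1,\dots,h_q\in G$. Let $Z$ be a set of
points lying in orbits on which $B$ is transitive, and suppose that
\[
\sum_Y|Z\cap Y|\,|Y|^{1-q}<1,
\]
the sum being over orbits. Then the $h_j$ can be changed within their
cosets $h_jB$, keeping their product, so that they have no common fixed
point in $Z$.
\end{lemma}

\begin{proof}
Choose the first $q-1$ elements independently and uniformly in their
cosets, and let the product determine the last. The sum is the expected
number of points of $Z$ fixed by the first $q-1$.
\end{proof}

\subsection{Join-Irreducible Normal Subgroups}
A normal subgroup $L\ne1$ is \emph{join-irreducible} if it has a unique
maximal proper $G$-invariant subgroup $L^\circ$. Its \emph{head} is the
chief factor $L/L^\circ$. Every element of $L^*=L\setminus L^\circ$ has
normal closure $L$. If $L|_Y\ne1$, then $L\cap K_Y\le L^\circ$, so
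$L|_Y$ is join-irreducible in $G|_Y$ with the same head. Applying
Lemma~\ref{lem:decomp} to $G|_Y$ therefore gives:

\begin{lemma}\label{lem:head}
Let $L$ be join-irreducible with head $T$, let $h\in L^*$, and let
$x,y\in G$ induce a decomposition of $h|_Y$ on an orbit $Y$. Then one
of the following holds:
\begin{enumerate}
\item $T$ is a noncyclic $2$-group;
\item $T$ is nonabelian and is centralized by neither $x$ nor $y$, and
either $h^2\in L^\circ$ or $L^\circ|_Y=1$;
\item $T$ is a $2$-group, and $G|_Y$ is as in
Lemma~\ref{lem:decomp}{\rm(3)} with $L|_Y=S_d^k$.
\end{enumerate}
\end{lemma}

Call a decomposition \emph{split} if no orbit meets the supports of
both factors. Let $M$ be a maximal normal subgroup of $G$. Among the
normal subgroups not contained in $M$, choose $N$ acting nontrivially
on as few orbits as possible and, subject to this, of least order. Then
$N$ is join-irreducible with $N^\circ=N\cap M$, and its head
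$T\cong G/M$ is simple. No element of $N^*$ has a split decomposition:
one factor would lie outside $M$, and its normal closure would act
nontrivially on fewer orbits than $N$.

\begin{theorem}\label{thm:one}
Let $N$ be as above, and let $\Y$ be a set of $u\ge0$ orbits on which
$N$ is nontrivial. Let $m\ge3$ be an integer with $u\le3^{m-2}-2$. Then
every $g\in N$ is a product of at most $m$ indecomposable elements of
$G$ with no common fixed point in any orbit in $\Y$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:logprim}, assuming
Theorem~\ref{thm:one}]
As long as $N_1\cdots N_{j-1}\ne G$, take a maximal normal subgroup
$M_j$ containing this product, and construct $N_j$ from $M_j$ as above.
We end with $G=N_1\cdots N_r$. The group $N_j$ maps onto $G/M_j$, and
maps trivially to $G/M_k$ for $k>j$. So $G$ maps onto $\prod_jG/M_j$,
and $r\le s$.

Assign each orbit to one $N_j$ that is nontrivial on it, and let $u_j$
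be the number assigned to $N_j$. Theorem~\ref{thm:one} applies to $N_j$
with $m=\lfloor3+\log_3(1+u_j)\rfloor$. By concavity, the total number
of factors is at most
\[
\sum_{j=1}^r\bigl(3+\log_3(1+u_j)\bigr)\le b(r,t)\le b(s,t).\qedhere
\]
\end{proof}

In the next two subsections we prove Theorem~\ref{thm:one}. We will use
Bertram's theorem \cite{Be} in the following form: for $d\ge5$ and each
$l\in\{d-1,d\}$, every element of $A_d$ is a product of two $l$-cycles.

\subsection{Heads of Order Greater than Two}
Assume that $|T|>2$. A \emph{top orbit} is one on which $N$ is
nontrivial and $N^\circ$ is trivial. It suffices to write
$gN^\circ=\tau_1\cdots\tau_m$ in $T$ so that all preimages of the
$\tau_j$ in $N$ are indecomposable, and the $\tau_j$ have no common
fixed point on a top orbit. Indeed, the other orbits in $\Y$ have at
least $3$ points and $u3^{2-m}<1$, so Lemma~\ref{lem:cover} with
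$B=N^\circ$ takes care of them.

If $T$ has odd prime order, all elements of $N^*$ are indecomposable by
Lemma~\ref{lem:head}, and they are derangements on the top orbits. Any
nontrivial $\tau_j$ with the right product will do.

Let $T$ be nonabelian, and suppose that $h\in N^*$ has a decomposition.
It is not split, so by Lemma~\ref{lem:head} neither factor centralizes
$T$. Hence $h$ is decomposable on \emph{every} top orbit. If there is
no top orbit, the same lemma gives $h^2\in N^\circ$. There are three
cases.

If there is no top orbit, take all $\tau_j$ of order greater than $2$.
This is possible because more than half of the elements of $T$ have
such an order. In fact the number of solutions of $\tau^2=1$ is at most
the sum of the irreducible character degrees, which is at most
$1+(|T|-1)/3$.

If all elements of $N$ are indecomposable on some top orbit, any
nontrivial $\tau_j$ that generate $T$ and have the right product will
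do. Take generators $\tau_1,\tau_2$ of $T$ \cite{AG}. They do not
commute, so we may order them so that $\tau_1\tau_2\ne gN^\circ$. Then
complete the factorization with nontrivial elements.

In the remaining case, Lemma~\ref{lem:decomp} shows that $T\cong A_d$
and that each top orbit $Y$ has $d$ points. Since $G=NM$ and $M$
centralizes $T$, we have $G|_Y=A_d$. Fix one top orbit. Let $\tau_1$ be
a $d$-cycle on it if $d$ is odd, and of type $(d-2,2)$ if $d$ is even.
Then $\tau_1$ is a derangement on every top orbit; for $d=6$, note that
all elements of order $4$ in $A_6$ have type $(4,2)$. By Bertram's
theorem we can take $\tau_2,\dots,\tau_m$ to be cycles of the odd
length in $\{d-1,d\}$.

\subsection{Heads of Order Two}
Now assume that $|T|=2$, so that $[G,N]\le N^\circ$. An element of
$N^*$ is nontrivial on each orbit in $\Y$, and so is a derangement on
those of size $2$.

Call an orbit $Y$ \emph{special} if $G|_Y$ is a group as in
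Lemma~\ref{lem:decomp}(3) and $N|_Y=S_d^k$. In this case the socle
$S_Y=A_d^k$ is the only nonabelian $G$-chief factor of $N|_Y$, and its
centralizer in $G$ is $K_Y$. A special orbit $Y$ is \emph{essential} if
every orbit $Y'$ with $K_{Y'}\le K_Y$ is special. For each kernel of an
essential orbit, choose one orbit with that kernel as its
\emph{representative}. Let $B$ be the subgroup of $N^\circ$ acting
trivially on all essential orbits.

\begin{lemma}\label{lem:B}
Let $Y\in\Y$ be inessential, with $|Y|>2$. Then $N|_Y/B|_Y$ is a
$2$-group, and $B$ is transitive on $Y$.
\end{lemma}

\begin{proof}
Each $G$-chief factor of $N/B$ is a $2$-group or is $G$-isomorphic to
$S_{Y'}$ for an essential $Y'$. If $S_{Y'}$ occurs in $N|_Y$, then
$K_Y\le K_{Y'}$, so $Y$ is special. Then $S_Y$ is $G$-isomorphic to
$S_{Y'}$, so $K_Y=K_{Y'}$ and $Y$ is essential, a contradiction. This
proves the first assertion. If $B|_Y=1$, then $N|_Y$ is a normal
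$2$-subgroup of a primitive group, hence minimal normal. Then
$N|_Y\cong T$ and $|Y|=2$.
\end{proof}

On the essential orbits we choose the factors explicitly.

\begin{lemma}\label{lem:sym}
Let $d\ge5$ and $q\ge2$, and let $\epsilon_1,\dots,\epsilon_q$ be signs
whose product is the sign of $\gamma\in S_d$. Then
$\gamma=\sigma_1\cdots\sigma_q$, with $\sigma_j\ne1$ of sign
$\epsilon_j$, in such a way that:
\begin{enumerate}
\item if all $\epsilon_j=-1$, then all $\sigma_j$ are cycles;
\item if $q\ge3$, the $\sigma_j$ have no common fixed point in any
transitive $S_d$-set of size $d$;
\item if $d$ is even, $\sigma_1$ is a derangement.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the natural $S_d$-set, together with its twist by an
outer automorphism if $d=6$. Let $C_\epsilon$ be the class of
$d$-cycles or $(d-1)$-cycles that has sign $\epsilon$, except that for
even $d$ we let $C_{+1}$ be the class of type $(d-2,2)$. An element of
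$C_\epsilon$ fixes at most one point of $\Omega$. Below, conditions on
the fixed point of $\sigma_1$ are void if it has none.

If the signs are not all $-1$, choose $\sigma_j\in C_{\epsilon_j}$ for
$j<q$, with $\sigma_2$ moving the fixed point of $\sigma_1$ if $q\ge3$.
There are at least two choices for $\sigma_{q-1}$, so we can arrange
that $\sigma_q\ne1$. If all signs are $-1$, choose
$\sigma_1,\dots,\sigma_{q-2}\in C_{-1}$ so that the fixed point of
$\sigma_1$ is moved by $\sigma_2$ if $q\ge4$, and by the odd
permutation $\gamma$ if $q=3$. Bertram's theorem supplies
$\sigma_{q-1},\sigma_q\in C_{-1}$.
\end{proof}

\begin{lemma}\label{lem:start}
Let $g\in N$ and $q\ge2$, with $q$ odd if $g\in N^*$ and even
otherwise. Then $g=h_1\cdots h_q$ with $h_j\in N^*$, where all elements
of the cosets $h_jB$ are indecomposable and $h_1$ is a derangement on
each representative of even size. If $q\ge3$, the $h_j$ can also be
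taken to have no common fixed point in an essential orbit.
\end{lemma}

\begin{proof}
Start with any factorization of $g$ into $q$ elements of $N^*$. As $Y$
runs over the representatives, $[N,N]$ maps onto each $S_Y$. These
chief factors have different centralizers, so no two are
$G$-isomorphic, and $[N,N]$ maps onto their direct product. We may
therefore change the $h_j$ independently in each factor $S_d$ of each
$N|_Y$, provided that we keep their signs and their product. Do this by
Lemma~\ref{lem:sym}. An orbit with the same kernel as $Y$ is a product
of transitive sets of size $d$, one for each of these factors. So the
assertions about fixed points hold.

Let $h\in h_jB$. On a representative, $h$ is a cycle if $k=1$, and is
nontrivial in every coordinate if $k\ge2$. So it is indecomposable
there. By Lemma~\ref{lem:head} it is also indecomposable on every orbit
that is not special. Thus for each orbit $Y$ there is an orbit $Y'$,
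with $K_{Y'}\le K_Y$, on which $h$ is indecomposable. Any decomposition
of $h$ would therefore be split, and so there is none.
\end{proof}

When the parities of $g$ and $m$ differ, we have room for one factor
from $N^\circ$. The next lemma provides it.

\begin{lemma}\label{lem:even}
Let $W$ be a union of orbits. Let $F$ be a join-irreducible normal
subgroup of $G|_W$ whose head is not a $2$-group, with $[F,N|_W]=F$. If
$w\in F^*$ is indecomposable in $G|_W$, then $w$ is induced by an
indecomposable $z\in N^\circ$. In particular, if $Y\in\Y$ has odd size,
some indecomposable $z\in N^\circ$ is a derangement on $Y$.
\end{lemma}

\begin{proof}
If $P\trianglelefteq G$ and $P|_W=F$, then $[P,N]\le P\cap N^\circ$
also induces $F$. Among the normal subgroups of $G$ that lie in
$N^\circ$ and induce $F$, choose $L$ acting nontrivially on as few
orbits as possible and, subject to this, of least order. Then $L$ is
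join-irreducible with the same head as $F$. Let $z\in L$ induce $w$,
and suppose that $z=xy$ is a decomposition. We may assume $y|_W=1$, so
that $y$ centralizes the head of $L$. By Lemma~\ref{lem:head} the
decomposition is split. But then, with $P$ the normal closure of $x$,
the group $[P,N]$ contradicts the choice of $L$.

For the last assertion take $W=Y$, and let $F\le N|_Y$ be minimal
normal in $G|_Y$. It is transitive, so it is not a $2$-group. If $F$
were central in $N|_Y$, it would be self-centralizing, and
$F=N|_Y\cong T$. Hence $[F,N|_Y]=F$. If $G|_Y$ has no decomposable
element, let $w$ be any derangement in $F$. Otherwise $F=A_d^k$ with
$d$ odd, by Lemma~\ref{lem:decomp}, and we take a $d$-cycle in every
coordinate.
\end{proof}

The orbits of size $3$ lead to a question about linear codes. A nonzero
word is \emph{minimal} if no nonzero word has support properly
contained in its support. Part (1) of the next lemma is the bound of
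Bose and Burton \cite{BB}.

\begin{lemma}\label{lem:code}
Let $C\le\F_3^v$ have no identically zero coordinate, and let $r\ge1$.
\begin{enumerate}
\item If $v<(3^{r+1}-1)/2$, some $r$ words of $C$ have no common zero.
\item If $1\le v\le3^{r+1}-2$, some $r+1$ words of $C$, one of them
minimal, have no common zero.
\end{enumerate}
\end{lemma}

\begin{proof}
On a set of $e>0$ coordinates, a word has on average $e/3$ zeros, and
the zero word has more. So some word has at most $(e-1)/3$ zeros there.
Applying this $r$ times gives (1).

For (2), write $C$ as a direct sum of codes on disjoint sets of
coordinates, with as many summands as possible. Part (1) applies to all
summands except perhaps a longest one. In that one, $r$ words leave at
most two common zeros. Its matroid is connected, so any two of its
coordinates lie in the support of a minimal word \cite{Wh}. Now add up
the chosen words across the summands to get $r$ words of $C$, and
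adjoin the minimal word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one} for $|T|=2$]
In each case we start from Lemma~\ref{lem:start} and then change the
$h_j$ only within their cosets of $B$. When $q\ge3$, it remains to
remove common fixed points from the inessential orbits in $\Y$ of size
at least $3$. Let $\Y'$ be the set of these orbits.

\emph{Case 1: $m$ is odd and $g\in N^*$, or $m$ is even and
$g\in N^\circ$.} Take $q=m$ and apply Lemma~\ref{lem:cover} with
$Z=\bigcup\Y'$. The sum there is at most $u3^{2-m}<1$.

\emph{Case 2: $m$ is even and $g\in N^*$.} Take $q=m-1$. A common fixed
point of the $h_j$ is fixed by $g$, so we let $Z$ be the set of fixed
points of $g$ in $\bigcup\Y'$. An orbit of size $e$ contributes at most
$(e-2)e^{2-m}$ to the sum. This is $3^{2-m}$ for $e=3$, and is at most
$4^{4-m}/8$ for $e\ge4$. Since $u\le3^{m-2}-2<8\cdot4^{m-4}$,
Lemma~\ref{lem:cover} applies.

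\emph{Case 3: $m=3$ and $g\in N^\circ$.} Here $u\le1$, and we take
$q=2$. We may assume that $\Y=\{Y\}$ with $|Y|>2$. If $|Y|$ is odd,
take a derangement $z$ on $Y$ from Lemma~\ref{lem:even} and factor
$z^{-1}g$. If $|Y|$ is even and $Y$ is essential, use $Y$ as a
representative. If $|Y|$ is even and $Y$ is inessential, then by
Lemma~\ref{lem:B} some element of $h_1B$ induces a $2$-element on $Y$,
and so has an even number of fixed points there. The mean number over
the coset is $1$. So we can replace $h_1$ by a derangement on $Y$ in
$h_1B$, and adjust $h_2$.

\emph{Case 4: $m\ge5$ is odd and $g\in N^\circ$.} Put $q=m-1$ and
$r=m-3$. Let $W$ be the union of the $v$ orbits of size $3$ in $\Y$.
Identifying each of them with $\F_3$, we view $C=N^\circ|_W$ as a code
in $\F_3^v$ acting by translations. It has no zero coordinate, and
elements of $N^*$ invert every translation. Also $B|_W=C$, since
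$N^\circ/B$ has no composition factor of order $3$.

Let $B_0$ be the kernel of $B$ on $W$, and take a $G$-chief series
$B_0>B_1>\dots>1$. The $G$-chief factors of $C$ have order $3$, so
$B_0$ is transitive on each $Y\in\Y'$ of size at least $4$. The
\emph{level} of such a $Y$ is the largest $i$ with $B_i|_Y\ne1$; then
$B_i/B_{i+1}$ is a transitive minimal normal subgroup of $G|_Y$. Call a
level \emph{heavy} if the sum of $|Y|^{3-m}$ over its orbits is at
least $1$. For $m\ge7$ there is no heavy level, as
$u<3^{m-2}<4^{m-3}$. For $m=5$ we have $u\le25$, and a heavy level has
at least $16$ orbits. So there is at most one, and if there is one then
$v\le9$.

We claim that there are an indecomposable $z\in N^\circ$ and words
$w_1,\dots,w_r\in C$ such that $z|_W,w_1,\dots,w_r$ have no common
zero, and such that on each level
\begin{equation}\label{eq:level}
\sum_Yf_Y(z)\,|Y|^{1-q}<1,
\end{equation}
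where $f_Y(z)$ is the number of fixed points of $z$ in $Y$. This
inequality is automatic on a level that is not heavy.

Suppose that no level is heavy. If $v=0$, take $z=1$. Otherwise take
the $w_j$ and a minimal word $w$ from Lemma~\ref{lem:code}(2).
Conjugates of $w$ have the same support as $w$, so $F=\langle w\rangle$
is normal in $G|_W$, and $[F,N|_W]=F$. A factor in a decomposition of
$w$ would be a translation of smaller support. Being inverted by $N^*$,
it would lie in $[G,N]|_W\le C$, contrary to minimality. So
Lemma~\ref{lem:even} gives $z$ with $z|_W=w$.

Suppose that there is a heavy level. Then $r=2$ and $v<13$, so
Lemma~\ref{lem:code}(1) gives the $w_j$. If no orbit of the heavy level
has size $4$, the level consists of $25$ orbits of size $5$. Take $z$
to be a derangement on one of them; the sum \eqref{eq:level} is then at
most $24/25$. If the level contains an orbit $Y$ of size $4$, its chief
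factor is a Klein four-group, and all of its orbits have size $4$. Here
$N|_Y=S_4$. Apply Lemma~\ref{lem:even} on $Y$, with $F=A_4$ and $w$ a
$3$-cycle. The resulting $z$ acts with order $3$ on the chief factor,
so it is a $3$-cycle on every orbit of the level. The sum is then at
most $25/64$. This proves the claim.

Now write $z^{-1}g=h_1\cdots h_q$ by Lemma~\ref{lem:start}. Since
$B|_W=C$, we can change the $h_j$ within their cosets of $B$, keeping
the product, so that $h_1^{-1}h_{j+1}$ induces $w_j$ for
$1\le j\le r=q-2$. Then $z,h_1,\dots,h_q$ have no common fixed point in
$W$. Finally, for $i=0,1,\dots$ in turn, apply Lemma~\ref{lem:cover} to
$B_i$ and the fixed points of $z$ in the orbits of level $i$. This does
not disturb the action on $W$ or on earlier levels. We obtain the
required factorization $g=zh_1\cdots h_q$.
\end{proof}

This proves Theorems~\ref{thm:one}, \ref{thm:logprim}
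and~\ref{thm:log}.

\section{Permutation Polytopes}\label{sec:polytopes}
By \cite[Theorem 3.5]{GP}, distinct vertices $g$ and $h$ of $P(G)$ are
adjacent exactly when $h^{-1}g$ is indecomposable. Their distance is
therefore the least number of indecomposable factors needed to write
$h^{-1}g$, and Corollary~\ref{cor:three} takes the following form.

\begin{corollary}\label{cor:ball}
If $G$ has $t$ nontrivial orbits, any three vertices of $P(G)$ lie
within distance $t$ of a common vertex.
\end{corollary}

This fails for four vertices, already when $t=1$. Let $G=S_4\wr S_2$
act on $8$ points with blocks $\{1,2,3,4\}$ and $\{5,6,7,8\}$. Put
$g=(1\,2)(3\,4)(5\,6)$, and let $\sigma\in G$ exchange the blocks.
Suppose that $h$ is within distance $1$ of each of
$1,g,\sigma,\sigma g$. For one $u\in\{1,\sigma\}$, both $h^{-1}u$ and
$h^{-1}ug$ preserve each block. Each of them is then trivial or a cycle
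inside one block. But $g$ is not a product of two such elements.

Let $\Delta(s,t)$ be the largest diameter of $P(G)$ over all
permutation groups $G$ with $t$ nontrivial orbits and $s(G)\le s$.

\begin{theorem}\label{thm:diameter}
For all $s,t\ge1$ we have $\Delta(s,t)\le b(s,t)$. Moreover:
\begin{enumerate}
\item $\Delta(s,t)=2t$ if $t\le2s$, and $\Delta(s,t)<2t$ otherwise;
\item $\Delta(s,t)=b(s,t)$ if $1+t/s$ is an odd power of $3$;
\item $\Delta(s,t)>b(s,t)-0.52s-2$ for all $t\ge2s$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:log} and
Corollary~\ref{cor:ball}, since $b(s,t)<2t$ for $t>2s$.

For the lower bounds, let $k$ be odd, let $V_1=V_2=\F_3^k$, and put
$J=(V_1\oplus V_2)\rtimes\{\pm1\}$. For each $\nu\in\{1,2\}$ and each
hyperplane $H$ of $V_\nu$, the group $J$ acts affinely on the three
points of $V_\nu/H$. Let $\Omega$ be the disjoint union of these
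$3^k-1$ sets, and let $G_k=A_5^\Omega\rtimes J$ act on
$\Omega\times\{1,\dots,5\}$. The base group is a product of minimal
normal subgroups $A_5^3$, so it maps trivially to any simple quotient.
Hence $G_k$ has a unique maximal normal subgroup, of index $2$. Call
the elements outside it \emph{reflections}.

We claim that $P(G_k)$ has diameter at least $k+3$. Let $g$ be an
element of the base group with all coordinates nontrivial, and write it
as a product of $m$ nontrivial indecomposable elements. A factor in the
base group has just one nontrivial coordinate. Any other factor acts
trivially on each block $\{\omega\}\times\{1,\dots,5\}$ that it
preserves. The number $p$ of reflections is even, and each remaining
factor is supported on one of the two sides $\nu=1,2$.

Suppose that side $\nu$ carries $c$ such factors outside the base group
and $e$ inside it. The $m$ factors generate a group of affine maps of
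$V_\nu$; let $U$ be its subgroup of translations. This group fixes a
point of $V_\nu/H$ for every $H\ge U$, and the corresponding coordinate
of $g$ must come from a factor in the base group. So $e\ge k-\dim U$.
The images of the factors have product $1$, so any one of them is
redundant as a generator. Thus $\dim U\le p-2+c$ if $p>0$, and
$\dim U\le c-1$ if $p=0<c$. If $p=c=0$, then $e\ge3k$. Hence
$c+e\ge k+2-p$ if $p>0$, and $c+e\ge k+1$ if $p=0$. Adding over the two
sides gives $m\ge2k+2$ if $p=0$, and $m\ge2k+4-p$ if $0<p\le k+1$.
Otherwise $m\ge p\ge k+3$, by parity. In all cases $m\ge k+3$, as
claimed.

Diameters add when we form a direct product acting on a disjoint union.
A direct product of $j$ groups, each equal to some $G_k$ or to $S_4$,
has $s(G)=j$. For (1), take $\lfloor t/2\rfloor$ copies of $G_1$,
together with one copy of $S_4$ if $t$ is odd. For (2) and (3), write
$1+t/s=3^ky$ with $k$ odd and $1\le y<9$, and put
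$j=\lfloor s(y-1)/8\rfloor$. The product of $j$ copies of $G_{k+2}$ and
$s-j$ copies of $G_k$ has at most $t$ orbits. Duplicating orbits brings
their number up to $t$ without changing the decompositions. So
$\Delta(s,t)\ge s(k+3)+2j$. For $y=1$ this equals $b(s,t)$. In general
it falls short of $b(s,t)$ by less than
\[
s\left(\log_3y-\frac{y-1}{4}\right)+2<0.52s+2.\qedhere
\]
\end{proof}

\end{document}
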